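\documentclass[11pt,aps,pra,notitlepage,tightenlines,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\leqt}[1]{\stackrel{\text{#1}}{\leq}}

\begin{document}

\title{Entanglement and lists of size two attain the sphere-packing bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

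\begin{abstract}
The sphere-packing exponent of a discrete memoryless channel is known to be achievable at all rates with non-signalling correlations, or with list decoding as the list size grows without bound. Its zero-rate limit is the umlaut information. We show that shared entanglement achieves it with a list of size two. This determines the entanglement-assisted reliability function and zero-error capacity of every discrete memoryless channel for every list size $L\geq 2$. For $n$ channel uses, $\log_2 n+O(1)$ ebits suffice, while entanglement of dimension $o(n)$ gives no advantage. For arbitrary quantum channels, we convert any non-signalling code into an entanglement-assisted code with lists of size two and essentially the same error probability. The conversion preserves the rate if the output is classical, and at most halves it in general. As a consequence, the regularised quantum umlaut information is the zero-rate error exponent of a task that can be carried out within quantum mechanics.
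\end{abstract}

\maketitle

\section{Introduction}

The error exponent of a discrete memoryless channel $\WW$ at rate $R$ is at most the sphere-packing exponent $\Esp(R,\WW)$~\cite{SGB}. Ordinary codes meet this bound at high rates and fall short of it at low rates. Two relaxations of the coding problem are known to close the gap. One gives sender and receiver arbitrary non-signalling correlations~\cite{Matthews,Polyanskiy}. The other lets the receiver output a list of $L$ messages and takes $L\to\infty$~\cite{Elias57,Gallager}. Girardi et al.~\cite{Umlaut} studied the zero-rate limit of both and identified it as the \emph{umlaut information}
\begin{equation}\label{eq:umlaut}
U(\WW)=\min_{Q}\max_{x}D\big(Q\,\big\|\,\WW(\cdot|x)\big)=\Esp(0^+,\WW).
\end{equation}
They later extended the non-signalling interpretation to quantum channels, where it involves a regularisation and an additional `activation' by a borrowed noiseless channel~\cite{QUmlaut}.

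Both relaxations are idealisations. General non-signalling correlations cannot be realised in quantum mechanics, and no fixed list size reaches $U(\WW)$ when $0<U(\WW)<\infty$ (Corollary~\ref{cor:threshold}). It is therefore natural to ask, as is done in~\cite{Umlaut}, how close one can get with shared entanglement. Entanglement does not increase the capacity of a classical channel~\cite{BSST}, and in zero-error communication it is in general weaker than non-signalling assistance~\cite{CLMW11}.

We show that entanglement closes the whole gap as soon as the receiver may name two messages instead of one.

\bigskip

\textbf{Overview of results.}\,--- Let $E_L^{\EA}(R,\WW)$ be the error exponent of entanglement-assisted codes with lists of size $L$, and let $R_\infty$ be the rate below which the sphere-packing exponent is infinite. Our first main result (Theorem~\ref{thm:classical}) is that, for every discrete memoryless channel and every $L\geq 2$,
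\begin{equation}\label{eq:intro1}
E_L^{\EA}(R,\WW)=\Esp(R,\WW)\quad\text{for all } R>0,\ R\neq R_\infty,\qquad\qquad E_L^{\EA}(0^+,\WW)=U(\WW).
\end{equation}
There is no critical rate. Below $R_\infty$ the error probability is exactly zero, so the zero-error capacity of these codes is $R_\infty$. The codes consume $\log_2n+O(1)$ ebits over $n$ channel uses, and this threshold is sharp (Corollary~\ref{cor:threshold}).

Our second main result (Theorem~\ref{thm:oneshot}) is a one-shot statement for an arbitrary quantum channel $\NN$. Let $\e^{\MC}(\beta,\NN)$ be the meta-converse, which for $\beta=1/M$ is the error probability of activated non-signalling codes with $M$ messages. For every integer $p\geq1$ there is a $d=O(p^2\log(pM))$ such that
\begin{equation}\label{eq:intro2}
\e^{\MC}(2/M,\NN)\ \leq\ \e_2^{\EA}(M,\NN)\ \leq\ \e^{\MC}\big((Md)^{-\gamma},\NN\big)+9^{-p}.
\end{equation}
Here $\gamma=1$ if the output of $\NN$ is classical, and $\gamma=2$ in general. We also show that activation changes the number of messages by at most a constant factor (Proposition~\ref{prop:activation}). Together, these give (Theorem~\ref{thm:quantum})
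\begin{equation}\label{eq:intro3}
E_L^{\EA}(0^+,\NN)=E^{\NS}(0^+,\NN)=U^\infty(\NN)
\end{equation}
for every quantum channel and every $L\geq2$, where $U^\infty$ is the regularised quantum umlaut information. We do not determine the entanglement-assisted exponent for $L=1$.

The mechanism is as follows. By measuring her half of a small entangled state, the sender leaves the receiver with a quantum fingerprint~\cite{BCWW} of her message and her measurement outcome. She sends both with a list code. The receiver then has a short list of candidates whose fingerprints are nearly orthogonal. He cannot identify the right one with certainty, but he can \emph{exclude all but two} with certainty. A long list is thus shortened at no cost in error probability.

Several ingredients are known. Error-free exclusion of non-orthogonal states goes back to~\cite{CFS,PBR}. Its relation to the factor width~\cite{BCPT} of the Gram matrix appears in~\cite{JRS}. The closest earlier work is that of Dalai, Girardi and Lami~\cite{DGL}, who construct zero-error codes with lists of size two for pure-state classical-quantum channels. There the channel itself supplies the pure states, and no entanglement is used. Measuring in a message-dependent basis and transmitting the outcome is the method of~\cite{CLMW10}. Classical hashes have been used to prune lists in~\cite{Guruswami,Langberg}, but they fail with positive probability, and shared randomness cannot improve the optimal average error. For quantum channels we also use position-based coding~\cite{AJW}. Finally, the rounding of non-signalling codes in~\cite{BarmanFawzi} controls the \emph{success} probability up to a constant factor, which gives no information on error exponents.

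Section~\ref{sec:prelims} sets up the coding problems. Section~\ref{sec:shortening} develops the procedure that shortens lists. Sections~\ref{sec:classical} and~\ref{sec:quantum} treat classical and quantum channels, and Section~\ref{sec:outlook} lists open questions.

\section{Notation and Preliminaries}\label{sec:prelims}

Alphabets and Hilbert spaces are finite, logarithms are natural unless indicated, and $[M]=\{1,\dots,M\}$. We write $\|\cdot\|$ for the operator norm and for the Euclidean norm of vectors. A discrete memoryless channel $\WW$ from $\XX$ to $\YY$ is regarded as a quantum channel that measures its input, and prepares its output, in fixed bases.

\subsection{List codes}

\begin{Def}[Entanglement-assisted list codes]
An $(M,L)$ code for a channel $\NN_{A\to B}$ consists of a shared state on $A_0B_0$, encoding channels from $A_0$ to $A$ indexed by $m\in[M]$, and a POVM $\{D_S\}$ on $B_0B$ indexed by the subsets $S\subseteq[M]$ with $|S|\leq L$. If $\omega_m$ is the state of $B_0B$ when $m$ is sent, the error probability is
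\begin{equation}
\frac1M\sum_{m\in[M]}\Tr\big[(I-F_m)\,\omega_m\big],\qquad F_m\coloneqq\sum_{S\ni m}D_S .
\end{equation}
Its infimum over all codes is $\e_L^{\EA}(M,\NN)$. We write $\e_{L,d}^{\EA}(M,\NN)$ if we require $\dim B_0\leq d$, and $\e_L^{\emptyset}(M,\NN)$ if there is no shared state.
\end{Def}

Every code satisfies $0\leq F_m\leq I$ and $\sum_mF_m\leq LI$. The optimal error probabilities are non-increasing in $L$. They are non-decreasing in $M$, since one can discard the worst messages. For $\Omega\in\{\emptyset,\EA\}$ and $R>0$ we set
\begin{equation}\label{eq:exponent}
E_L^\Omega(R,\NN)\coloneqq\liminf_{n\to\infty}-\frac1n\log\e_L^\Omega\big(\lceil e^{nR}\rceil,\NN^{\otimes n}\big),\qquad
E_L^\Omega(0^+,\NN)\coloneqq\lim_{R\to0^+}E_L^\Omega(R,\NN).
\end{equation}

\subsection{The meta-converse}

A \emph{test} for $\NN$ is a pair $(\psi,T)$, where $\psi$ is a pure state on $CA$ for some reference system $C$, and $0\leq T\leq I$ acts on $CB$. Put $\omega^\psi\coloneqq(\mathrm{id}\otimes\NN)(\psi)$. For an operator $X$ on $CB$, define the operator $\EE_\psi(X)\coloneqq\Tr_C[(\psi_C\otimes I)X]$ on $B$. The meta-converse~\cite{PPV,MW} is
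\begin{equation}\label{eq:MC}
\e^{\MC}(\beta,\NN)\coloneqq\inf\big\{\Tr[(I-T)\,\omega^\psi]\ :\ (\psi,T)\text{ a test with }\EE_\psi(T)\leq\beta I\big\}.
\end{equation}
It is non-increasing in $\beta$. The optimal error probability $\e^{\NS}(M,\NN)$ of non-signalling--assisted codes with $M$ messages and no list is given by~\eqref{eq:MC} with the constraint replaced by the equality $\EE_\psi(T)=I/M$~\cite{LM,WXD}. With activation, it is $\e^{\MC}(1/M,\NN)$~\cite{WFT}. We define $E^{\NS}$ and $E^{\MC}$ as in~\eqref{eq:exponent}, using $\e^{\NS}(\lceil e^{nR}\rceil,\NN^{\otimes n})$ and $\e^{\MC}(e^{-nR},\NN^{\otimes n})$.

The standard converse argument covers lists.

\begin{lemma}\label{lem:converse}
For every channel $\NN$ and all $M,L$, we have $\e_L^{\EA}(M,\NN)\geq\e^{\MC}(L/M,\NN)$.
\end{lemma}

\begin{proof}
Given a code, let $\xi_m$ be the state of $B_0A$ after $m$ has been encoded. Its marginal $\xi_{B_0}$ does not depend on $m$. Let $\psi$ purify $\frac1M\sum_m|m\rangle\langle m|\otimes\xi_m$, and let $T=\sum_m|m\rangle\langle m|\otimes F_m$, extended by the identity to the purifying system. Then $\Tr[(I-T)\omega^\psi]$ is the error probability of the code, and
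$\EE_\psi(T)=\frac1M\Tr_{B_0}\big[\xi_{B_0}\sum_mF_m\big]\leq\frac LM I$.
\end{proof}

We now recall the asymptotics of the meta-converse. For a discrete memoryless channel, let
\begin{align}
E_0(s)&\coloneqq\max_P\Big\{-\log\sum_y\Big(\sum_xP(x)\WW(y|x)^{\frac1{1+s}}\Big)^{1+s}\Big\},\\
\Esp(R,\WW)&\coloneqq\sup_{s\geq0}\{E_0(s)-sR\},\\
R_\infty&\coloneqq-\log\min_P\max_y\sum_{x:\,\WW(y|x)>0}P(x).\label{eq:Rinf}
\end{align}
One has $E_0(s)/s\to R_\infty$ as $s\to\infty$~\cite{Gallager}. Thus $\Esp$ is infinite below $R_\infty$. Above $R_\infty$ it is finite, convex and continuous, and the supremum over $s$ is attained. By~\cite[Theorem~24]{Polyanskiy} (see also~\cite{OTB}),
\begin{equation}\label{eq:MCclassical}
\lim_{n\to\infty}-\frac1n\log\e^{\MC}\big(e^{-nR},\WW^{\otimes n}\big)=\Esp(R,\WW)\qquad\text{for all }R>R_\infty .
\end{equation}

For a quantum channel, the umlaut information and its regularisation are
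\begin{equation}
U(\NN)\coloneqq\sup_\psi\min_{\sigma_B}D\big(\psi_C\otimes\sigma_B\,\big\|\,\omega^\psi\big),\qquad U^\infty(\NN)\coloneqq\lim_{n\to\infty}\frac1nU(\NN^{\otimes n}).
\end{equation}
It is shown in~\cite{QUmlaut} that $U^\infty=U$ for classical-quantum channels, and that for every channel
\begin{equation}\label{eq:MCquantum}
E^{\MC}(0^+,\NN)=U^\infty(\NN).
\end{equation}
The short proof of~\eqref{eq:MCquantum} is recalled in Appendix~\ref{app:aux}.

\section{Shortening a list with entanglement}\label{sec:shortening}

\subsection{Measurements that leave two candidates}

A diagonally dominant Gram matrix is a sum of positive matrices with at most two non-zero rows each~\cite{BCPT}, and such a decomposition defines a measurement~\cite{JRS,DGL}. We need a version in which vectors are replaced by subspaces.

\begin{lemma}[Two candidates]\label{lem:two}
Let $G_u:\mathcal K_u\to\mathcal H$ be isometries, indexed by a finite set $\UU$. Suppose that for all $u\neq v$ there are operators $X_{uv}$ on $\mathcal K_u$ such that
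\begin{equation}\label{eq:dominance}
\Gamma_{\{u,v\}}\coloneqq\begin{pmatrix}X_{uv}&G_u^\dag G_v\\ G_v^\dag G_u&X_{vu}\end{pmatrix}\geq0,\qquad\qquad\sum_{v\neq u}X_{uv}\leq I\quad\text{for all }u .
\end{equation}
Then there is a POVM $\{D_S\}$ on $\mathcal H$, indexed by the sets $S\subseteq\UU$ with $|S|\leq2$, such that $D_SG_u=0$ whenever $u\notin S$.
\end{lemma}

\begin{proof}
Let $G:\bigoplus_u\mathcal K_u\to\mathcal H$ act as $G_u$ on $\mathcal K_u$. Put $\Gamma_{\{u\}}\coloneqq I-\sum_{v\neq u}X_{uv}$ on $\mathcal K_u$, and extend every $\Gamma_S$ by zero to the direct sum. Comparing blocks, we get
\begin{equation}
G^\dag G=\sum_{1\leq|S|\leq2}\Gamma_S,\qquad\Gamma_S\geq0 .
\end{equation}
In particular, each $\Gamma_S$ is supported in the support of $G^\dag G$. Let $G^+$ be the Moore--Penrose inverse, so that $G^+G$ projects onto that support and $GG^+$ projects onto the range of $G$. Define
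\begin{equation}
D_S\coloneqq(G^+)^\dag\,\Gamma_S\,G^+\quad\text{for }S\neq\emptyset,\qquad D_\emptyset\coloneqq I-GG^+ .
\end{equation}
These operators are positive and sum to the identity. We have $D_\emptyset G=0$, and $G^\dag D_SG=\Gamma_S$ for $S\neq\emptyset$. If $u\notin S$, the $(u,u)$ block of $\Gamma_S$ vanishes. Hence $G_u^\dag D_SG_u=0$, which implies $D_SG_u=0$.
\end{proof}

\subsection{Fingerprints from a maximally entangled state}

For an integer $M\geq2$ and $\kappa\geq1$, let $d(M,\kappa)$ be the smallest power of two that is at least $8\kappa^2\log(2\kappa M)$. Thus
\begin{equation}\label{eq:d}
d(M,\kappa)<16\kappa^2\log(2\kappa M).
\end{equation}

\begin{lemma}\label{lem:bases}
Let $d=d(M,\kappa)$. There are $M$ orthonormal bases $\{\varphi_{m,j}\}_{j\in[d]}$ of $\mathbb R^d$, indexed by $m\in[M]$, such that $|\langle\varphi_u,\varphi_v\rangle|\leq1/\kappa$ for all distinct $u,v\in[M]\times[d]$.
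\end{lemma}

\begin{proof}
Identify $[d]$ with $\{0,1\}^{\log_2d}$. Set $\varphi_{m,j}(i)=d^{-1/2}r_m(i)(-1)^{i\cdot j}$, where the $r_m(i)$ are independent uniform signs. For each $m$ this is an orthonormal basis. For $m\neq m'$, the inner product $\langle\varphi_{m,j},\varphi_{m',j'}\rangle$ depends on $j,j'$ only through $j\oplus j'$, and it is an average of $d$ independent uniform signs. By Hoeffding's inequality and the union bound, the required property fails with probability less than $M^2d\,e^{-d/(2\kappa^2)}$. Since $\log d\leq d/(4\kappa^2)+\log(4\kappa^2)$, the logarithm of this bound is at most $2\log(2\kappa M)-d/(4\kappa^2)\leq0$.
\end{proof}

Both of our codes begin with the following \emph{fingerprinting step}. The parties share a maximally entangled state of dimension $d$. To send $m$, the sender measures her half in the basis $\{\varphi_{m,j}\}_j$ and obtains a uniformly random outcome $j$. She sets $u=(m,j)$. Because the vectors are real, the receiver's half is now exactly in the state $\varphi_u$. If $m$ is uniform, then $u$ is uniform on $[M]\times[d]$.

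\begin{prop}[List reduction]\label{prop:reduction}
For every channel $\NN$, all integers $M\geq2$ and $\ell\geq1$, and $d=d(M,\ell)$,
\begin{equation}
\e^{\EA}_{2,d}(M,\NN)\leq\e^\emptyset_\ell(Md,\NN).
\end{equation}
\end{prop}

\begin{proof}
After the fingerprinting step with $\kappa=\ell$, the sender transmits $u$ with an unassisted $(Md,\ell)$ code. The receiver decodes and obtains a list $\UU$ of at most $\ell$ pairs. He applies Lemma~\ref{lem:two} to the vectors $\{\varphi_v\}_{v\in\UU}$, with $\mathcal K_v=\mathbb C$ and $X_{vw}=|\langle\varphi_v,\varphi_w\rangle|\leq1/\ell$. He measures his fingerprint with the resulting POVM and outputs the first components of the at most two surviving pairs. If $u\in\UU$, then $u$ survives with probability one. So the new code errs only if the unassisted code does.
\end{proof}

\section{Classical channels}\label{sec:classical}

\subsection{The reliability function and the zero-error capacity}

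\begin{thm}[Entanglement-assisted list decoding of classical channels]\label{thm:classical}
Let $\WW$ be a discrete memoryless channel, let $L\geq2$ and $R>0$, and put $M_n=\lceil e^{nR}\rceil$.
\begin{enumerate}
\item[(1)] If $R>R_\infty$, then $\displaystyle\lim_{n\to\infty}-\frac1n\log\e_L^{\EA}(M_n,\WW^{\otimes n})=\Esp(R,\WW)$.
\item[(2)] If $R<R_\infty$, then for all large $n$ there is an $(M_n,2)$ code with error probability zero.
\end{enumerate}
In both cases a maximally entangled state of dimension $O(n)$ suffices, with a constant depending on $\WW$ and $R$. In particular, the zero-error capacity with entanglement and lists of size $L$ is $R_\infty$, and
\begin{equation}
E_L^{\EA}(0^+,\WW)=U(\WW).
\end{equation}
\end{thm}

\begin{proof}
\textbf{Achievability in (1).} The random coding bound for list decoding~\cite{Gallager}, recalled in Appendix~\ref{app:aux}, states that
\begin{equation}\label{eq:gallager}
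\e_\ell^\emptyset(M,\WW^{\otimes n})\leq M^se^{-nE_0(s)}\qquad\text{for }0\leq s\leq\ell .
\end{equation}
Choose $s$ attaining $\Esp(R,\WW)$ and an integer $\ell\geq\max\{s,1\}$. By~\eqref{eq:d}, $d=d(M_n,\ell)=O(n)$. Then
\begin{equation}
\e^{\EA}_{2,d}(M_n,\WW^{\otimes n})\leqt{(i)}\e_\ell^\emptyset(M_nd,\WW^{\otimes n})\leqt{(ii)}(M_nd)^se^{-nE_0(s)}=O(n^s)\,e^{-n\Esp(R,\WW)},
\end{equation}
where (i) is Proposition~\ref{prop:reduction} and (ii) is~\eqref{eq:gallager}.

\textbf{Converse in (1).} Let $R_\infty<R'<R$. For large $n$ we have $L/M_n\leq e^{-nR'}$, so Lemma~\ref{lem:converse} gives $\e_L^{\EA}(M_n,\WW^{\otimes n})\geq\e^{\MC}(e^{-nR'},\WW^{\otimes n})$. We apply~\eqref{eq:MCclassical}, and then let $R'\to R$ using the continuity of $\Esp$.

\textbf{Part (2).} We start from Elias's zero-error list codes~\cite{Elias88}. Fix $\ell$ with $R+\frac{\log|\YY|}{\ell+1}<R_\infty$, and let $d=d(M_n,\ell)=O(n)$. Draw $M_nd$ codewords with independent letters from a distribution attaining the minimum in~\eqref{eq:Rinf}. A given output word is reachable from a given codeword with probability at most $e^{-nR_\infty}$. Hence the probability that some output word is reachable from $\ell+1$ codewords is at most
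\begin{equation}
|\YY|^n\big(M_nd\,e^{-nR_\infty}\big)^{\ell+1},
\end{equation}
which tends to zero. For large $n$ there is therefore an unassisted $(M_nd,\ell)$ code with no errors. The construction of Proposition~\ref{prop:reduction} turns it into the required code.

Finally, part (1) shows that for $R>R_\infty$ the error probability is positive for all large $n$. Together with (2), this gives the zero-error capacity. Letting $R\to0^+$ and using~\eqref{eq:umlaut} gives the last claim.
\end{proof}

\subsection{How much entanglement is needed}

The dimension of the entangled state in Theorem~\ref{thm:classical} grows only linearly in $n$. We now show that anything smaller can be removed from the code.

\begin{prop}\label{prop:small}
For every discrete memoryless channel $\WW$ and all $M,L,d$,
\begin{equation}
\e_L^\emptyset\left(\left\lceil\frac{M}{2(4L+5)^{2d}}\right\rceil,\WW\right)\leq4(L+1)\,\e^{\EA}_{L,d}(M,\WW).
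\end{equation}
\end{prop}

\begin{proof}
Take a code with $\dim B_0\leq d$, error probability $\e_m$ for message $m$, and average error probability $\e$. Put $F_m^y=\langle y|F_m|y\rangle$, an operator on $B_0$. Given $m$, the joint state of the channel input and $B_0$ is a mixture of pairs $(x,\chi)$, with $x\in\XX$ and $\chi\in\mathbb C^d$ a unit vector. Some pair $(x_m,\chi_m)$ does at least as well as the mixture, that is,
\begin{equation}\label{eq:pair}
\sum_y\WW(y|x_m)\,\langle\chi_m|(I-F_m^y)|\chi_m\rangle\leq\e_m .
\end{equation}

Let $\eta=\frac1{2(L+1)}$. The unit sphere of $\mathbb C^d$ has an $\eta$-net with at most $(1+2/\eta)^{2d}=(4L+5)^{2d}$ points. At least half of the messages have $\e_m\leq2\e$. Among these there is thus a set $\mathcal M$ of at least $M/(2(4L+5)^{2d})$ messages whose vectors $\chi_m$ all lie within distance $\eta$ of a single unit vector $\chi$.

Consider the unassisted code on $\mathcal M$ with codewords $x_m$ and lists
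\begin{equation}
S(y)=\Big\{m\in\mathcal M:\ \langle\chi|F_m^y|\chi\rangle>\tfrac L{L+1}\Big\}.
\end{equation}
Since $\sum_mF_m^y\leq LI$, we have $|S(y)|\leq L$. The trace distance between $\chi_m$ and $\chi$ is at most $\eta$, so $m\notin S(y)$ implies $\langle\chi_m|(I-F_m^y)|\chi_m\rangle\geq\frac1{L+1}-\eta=\eta$. By~\eqref{eq:pair}, every message in $\mathcal M$ has error probability at most $\e_m/\eta\leq4(L+1)\e$.
\end{proof}

\begin{cor}[Entanglement threshold]\label{cor:threshold}
Fix $L$. At rate $R$, codes with $\dim B_0=o(n)$ have exponent at most $E_L^\emptyset(R',\WW)$, for every $0<R'<R$. Moreover, if $0<U(\WW)<\infty$, then
\begin{equation}\label{eq:gap}
E_L^\emptyset(0^+,\WW)\leq\big(1-|\XX|^{-L}\big)\,U(\WW).
\end{equation}
For such a channel, $L\geq2$ and all sufficiently small $R>0$, the sphere-packing exponent is therefore attained with $\log_2n+O(1)$ ebits and is not attained with $\log_2n-\omega(1)$ ebits.
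\end{cor}

\begin{proof}
The first claim follows from Proposition~\ref{prop:small}, because $(4L+5)^{2d}=e^{o(n)}$. For the second we use Blinovsky's formula~\cite{Blinovsky01}, in the variational form given in~\cite{Umlaut}:
\begin{equation}\label{eq:blinovsky}
E_L^\emptyset(0^+,\WW)=\max_P\sum_{x_0,\dots,x_L}P(x_0)\cdots P(x_L)\ \min_Q\frac1{L+1}\sum_{i=0}^LD\big(Q\,\big\|\,\WW(\cdot|x_i)\big).
\end{equation}
By~\eqref{eq:umlaut}, the inner minimum never exceeds $U(\WW)$. It vanishes when $x_0=\dots=x_L$, which has probability $\sum_xP(x)^{L+1}\geq|\XX|^{-L}$. This proves~\eqref{eq:gap}. The last claim follows from Theorem~\ref{thm:classical}, since $\Esp(R,\WW)\to U(\WW)$ as $R\to0^+$.
\end{proof}

\subsection{Examples}

\textbf{Binary symmetric channel.} For crossover probability $q\in(0,1/2)$, Theorem~\ref{thm:classical} and~\eqref{eq:blinovsky} give
\begin{equation}
E_2^{\EA}(0^+)=-\log\big(2\sqrt{q(1-q)}\big),\qquad
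E_2^\emptyset(0^+)=-\tfrac34\log\big(q^{1/3}(1-q)^{2/3}+q^{2/3}(1-q)^{1/3}\big).
\end{equation}
At $q=0.1$ these are approximately $0.511$ and $0.334$. Their ratio tends to $2$ as $q\to0$.

\bigskip

\textbf{A channel that needs both resources.} Let $\XX=\YY=[4]$, and let the output be uniform on the three symbols that differ from the input. Any three input words have a common output word, so the unassisted zero-error capacity with lists of size two vanishes. Any two inputs are confusable, so the Lov\'asz number is one and the entanglement-assisted zero-error capacity without lists also vanishes~\cite{Beigi,DSW}. With entanglement and lists of size two, the zero-error capacity is $R_\infty=\log(4/3)$.

\bigskip

\textbf{Worst-case errors.} The proof of Proposition~\ref{prop:reduction} does not depend on how the first list was produced. For $\delta<1/2$ and $R<\log2-h(\delta)$, where $h$ is the binary entropy, there are binary codes of rate $R$ that can be decoded from any $\delta n$ bit flips with lists of constant size~\cite{Elias91}. With $\log_2n+O(1)$ ebits, lists of size two therefore suffice at these rates, with certainty. Without entanglement, no positive rate is possible with lists of size two once $\delta>1/4$~\cite{Blinovsky86}.

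\section{Quantum channels}\label{sec:quantum}

\subsection{A one-shot coding theorem}

For a quantum channel we cannot simply produce a long list first. The tests associated with different messages need not commute, and performing one of them disturbs the others by much more than the error probability we aim for. Instead, we apply Lemma~\ref{lem:two} once, jointly to the fingerprint and the channel output.

We say that $\NN$ has \emph{classical output} if all its output states are diagonal in one fixed basis. Its input may be quantum.

\begin{thm}[From the meta-converse to lists of size two]\label{thm:oneshot}
Let $\NN$ be a quantum channel. Put $\gamma=1$ if $\NN$ has classical output, and $\gamma=2$ otherwise. For integers $M\geq2$ and $p\geq1$, let $\kappa=6(p+1)$ and $d=d(M,\kappa)$. Then
\begin{equation}
\e_2^{\EA}(M,\NN)\leq\e^{\MC}\big((Md)^{-\gamma},\NN\big)+9^{-p}.
\end{equation}
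\end{thm}

\begin{proof}
Let $\UU=[M]\times[d]$ and $\beta=|\UU|^{-\gamma}$. Take any test $(\psi,T)$ with $\EE_\psi(T)\leq\beta I$, and write $\e=\Tr[(I-T)\omega^\psi]$. We construct a code with error probability at most $\e+9^{-p}$.

If $\NN$ has classical output, we first dephase $T$ in the output basis. This preserves $\e$ and the constraint. In either case, we then append to $C$ a qubit in the state $|0\rangle$ and replace $T$ by the projector
\begin{equation}
\begin{pmatrix}T&\sqrt{T(I-T)}\\ \sqrt{T(I-T)}&I-T\end{pmatrix}.
\end{equation}
This changes neither $\e$ nor $\EE_\psi(T)$. So we may assume that $T$ is a projector, and that it is block diagonal in the output basis if the output is classical.

\medskip\noindent\textbf{Encoder.} Besides the state used for fingerprinting, the parties share one copy of $\psi$ on $C_vA_v$ for every $v\in\UU$. The receiver holds the systems $C_v$. The sender performs the fingerprinting step with parameter $\kappa$, obtains $u=(m,j)$, and feeds $A_u$ into the channel. The receiver's state is then $|\varphi_u\rangle\langle\varphi_u|\otimes\omega_u$, where
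\begin{equation}
\omega_u=\omega^\psi_{C_uB}\otimes\bigotimes_{v\neq u}\psi_{C_v}.
\end{equation}

\medskip\noindent\textbf{Decoder.} Let $T_u$ be the projector $T$ acting on $C_uB$. For $u\neq v$ define
\begin{equation}
Y_{uv}\coloneqq(T_uT_vT_u)^{1/2},\qquad Z_u\coloneqq\sum_{v\neq u}Y_{uv},\qquad P_u\coloneqq T_u\,\{Z_u\leq\kappa\},
\end{equation}
where $\{Z_u\leq\kappa\}$ is the spectral projector of $Z_u$ for the interval $[0,\kappa]$. Since $Z_u=T_uZ_uT_u$, the two factors of $P_u$ commute. Hence $P_u$ is a projector, $P_u\leq T_u$, and $P_uZ_uP_u\leq\kappa P_u$.

For any operator $X$, the polar decomposition shows that $\left(\begin{smallmatrix}|X|&X^\dag\\ X&|X^\dag|\end{smallmatrix}\right)\geq0$. We take $X=c_{uv}T_vT_u$ with $c_{uv}=\langle\varphi_u,\varphi_v\rangle\in\mathbb R$, and compress by $P_u\oplus P_v$. This gives
\begin{equation}\label{eq:block}
\begin{pmatrix}|c_{uv}|\,P_uY_{uv}P_u&c_{uv}\,P_uP_v\\ c_{uv}\,P_vP_u&|c_{uv}|\,P_vY_{vu}P_v\end{pmatrix}\geq0 .
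\end{equation}
Let $\mathcal K_u$ be the range of $P_u$, let $G_u:\xi\mapsto\varphi_u\otimes\xi$, and let $X_{uv}=|c_{uv}|P_uY_{uv}P_u$. Then~\eqref{eq:block} is the first condition in~\eqref{eq:dominance}. The second holds because
\begin{equation}
\sum_{v\neq u}X_{uv}\leq\kappa^{-1}P_uZ_uP_u\leq P_u .
\end{equation}

The receiver measures the POVM provided by Lemma~\ref{lem:two} and outputs the first components of the surviving pairs. The operator $\sum_{S\not\ni u}D_S$ lies between $0$ and $I$ and annihilates the range of $G_u$. It is therefore at most $I-|\varphi_u\rangle\langle\varphi_u|\otimes P_u$. Given $u$, the error probability is thus at most
\begin{equation}\label{eq:error}
\Tr[(I-P_u)\,\omega_u]\leq\Tr[(I-T_u)\,\omega_u]+\Tr[\{Z_u>\kappa\}\,\omega_u]=\e+\Tr[\{Z_u>\kappa\}\,\omega_u].
\end{equation}

\medskip\noindent\textbf{Tail bound.} It remains to show that the last term is at most $9^{-p}$. Purify $\omega_u$ by a vector $\Psi$ that is the tensor product of a purification of $\omega^\psi_{C_uB}$ and the states $\psi_{C_vA_v}$ for $v\neq u$. For $v\neq u$, let $Q_v$ be the projector onto $\psi_{C_vA_v}$ and let $Q_v^\perp=I-Q_v$. Define
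\begin{equation}
N\coloneqq\sum_{v\neq u}Q_v^\perp .
\end{equation}
This operator counts the unused copies of $\psi$ that have been disturbed, and $N\Psi=0$.

We have $Q_vT_vQ_v=Q_v\otimes\EE_\psi(T)\leq\beta Q_v$, and $Q_v$ commutes with $T_u$. Therefore
\begin{equation}
\|Q_vY_{uv}Q_v\|^2\leq\|Y_{uv}Q_v\|^2=\|T_uQ_vT_vQ_vT_u\|\leq\beta .
\end{equation}
If the output is classical, then $T_u$ and $T_v$ commute, since in each block of the output basis they act on different systems. In that case $Y_{uv}=T_uT_v\leq T_v$, so $\|Q_vY_{uv}Q_v\|\leq\beta$. In both cases,
\begin{equation}\label{eq:mean}
\|Q_vY_{uv}Q_v\|\leq1/|\UU| .
\end{equation}
It follows that
\begin{equation}\label{eq:ZN}
0\leq Z_u\leqt{(i)}2\sum_{v\neq u}\big(Q_vY_{uv}Q_v+Q_v^\perp Y_{uv}Q_v^\perp\big)\leqt{(ii)}2(I+N).
\end{equation}
In (i) we used the pinching inequality for the positive operator $Y_{uv}$, and in (ii) we used~\eqref{eq:mean} and $Y_{uv}\leq I$.

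The operator $Y_{uv}$ acts only on $C_uC_vB$, so it commutes with $Q_w$ for all $w\notin\{u,v\}$. Hence $Z_u$ maps the spectral subspace $\{N\leq k\}$ into $\{N\leq k+1\}$. With $\Pi=\{N\leq p\}$, this gives $Z_u^p\Psi=(\Pi Z_u\Pi)^p\Psi$. By~\eqref{eq:ZN}, $\|\Pi Z_u\Pi\|\leq2(p+1)$. Markov's inequality now yields
\begin{equation}
\Tr[\{Z_u>\kappa\}\,\omega_u]\leq\kappa^{-2p}\,\|Z_u^p\Psi\|^2\leq\Big(\frac{2(p+1)}\kappa\Big)^{2p}=9^{-p}.
\end{equation}
We insert this into~\eqref{eq:error} and take the infimum over tests.
\end{proof}

Theorem~\ref{thm:oneshot} and Lemma~\ref{lem:converse} together give~\eqref{eq:intro2}.

\subsection{Activation is not needed}

The results of~\cite{QUmlaut,OTB} concern activated non-signalling codes. The next proposition shows that the distinction disappears at the level of error exponents.

\begin{prop}\label{prop:activation}
For every channel $\NN$ and every $M\geq2$,
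\begin{equation}
\e^{\MC}(1/M,\NN)\leq\e^{\NS}(M,\NN)\leq\e^{\MC}\big(1/(8M),\NN\big).
\end{equation}
\end{prop}

\begin{proof}
The first inequality holds by definition. For the second, let $(\psi,T)$ be a test with $\EE_\psi(T)\leq\beta I$, where $\beta=1/(8M)\leq1/16$. It suffices to find $T'$ with $T\leq T'\leq I$ and $\EE_\psi(T')=I/M$.

Let $V=|\psi\rangle\otimes I_B$. This is an isometry with $\EE_\psi(X)=V^\dag XV$. Put $H=\sqrt{I-T}$, and for Hermitian $Y$ on $B$ define $\Phi(Y)\coloneqq V^\dag HYHV$. Since $(1-\sqrt{1-t})^2\leq t$ on $[0,1]$,
\begin{equation}
\|HV-V\|^2=\big\|\EE_\psi\big((I-H)^2\big)\big\|\leq\beta .
\end{equation}
As $V^\dag YV=Y$, we obtain $\|\Phi(Y)-Y\|\leq2\sqrt\beta\,\|Y\|\leq\frac12\|Y\|$. So $\Phi$ is invertible on Hermitian operators, and its inverse has norm at most $2$. Set
\begin{equation}
Y=\frac IM-\Big(1-\frac1M\Big)\Phi^{-1}\big(\EE_\psi(T)\big).
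\end{equation}
Then $\|Y-I/M\|\leq2\beta=1/(4M)$, and hence $0\leq Y\leq I$. Since $\Phi(I)=I-\EE_\psi(T)$, we have $\Phi(Y)=I/M-\EE_\psi(T)$. The operator $T'=T+HYH$ therefore has the required properties.
\end{proof}

\subsection{Operational interpretation of the quantum umlaut information}

\begin{thm}[Entanglement-assisted list decoding of quantum channels]\label{thm:quantum}
For every quantum channel $\NN$ and every $L\geq2$,
\begin{equation}\label{eq:main}
E_L^{\EA}(0^+,\NN)=E^{\NS}(0^+,\NN)=U^\infty(\NN).
\end{equation}
At positive rates, with $\gamma$ as in Theorem~\ref{thm:oneshot} and any $0<\delta<R$,
\begin{equation}\label{eq:sandwich}
E^{\MC}(\gamma R+\delta,\NN)\leq E_L^{\EA}(R,\NN)\leq E^{\MC}(R-\delta,\NN).
\end{equation}
If $\NN$ has classical output, then $E_L^{\EA}(R,\NN)=E^{\NS}(R,\NN)$ at every point where $E^{\MC}(\cdot,\NN)$ is continuous, and hence at all but countably many rates.
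\end{thm}

\begin{proof}
Let $M=\lceil e^{nR}\rceil$. The upper bound in~\eqref{eq:sandwich} follows from Lemma~\ref{lem:converse}, because $L/M\leq e^{-n(R-\delta)}$ for large $n$.

For the lower bound, apply Theorem~\ref{thm:oneshot} to $\NN^{\otimes n}$ with $p=n^2$. By~\eqref{eq:d} we have $d=O(n^5)$. So for large $n$,
\begin{equation}
\e_L^{\EA}(M,\NN^{\otimes n})\leq\e_2^{\EA}(M,\NN^{\otimes n})\leq\e^{\MC}\big(e^{-n(\gamma R+\delta)},\NN^{\otimes n}\big)+9^{-n^2}.
\end{equation}
The last term does not affect the exponent, and~\eqref{eq:sandwich} follows.

Proposition~\ref{prop:activation} gives, in the same way, $E^{\MC}(R+\delta,\NN)\leq E^{\NS}(R,\NN)\leq E^{\MC}(R,\NN)$. Taking $\delta=R/2$, letting $R\to0^+$ and using~\eqref{eq:MCquantum} proves~\eqref{eq:main}. If $\gamma=1$, we let $\delta\to0$ at a point of continuity. Since $E^{\MC}$ is monotone, there are at most countably many other points.
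\end{proof}

\subsection{Examples}

\textbf{Classical-quantum channels.} For a channel $x\mapsto\rho_x$ the umlaut information is additive~\cite{QUmlaut}. Theorem~\ref{thm:quantum} then gives the single-letter formula
\begin{equation}
E_L^{\EA}(0^+)=\min_\sigma\max_xD(\sigma\|\rho_x)\qquad\text{for all }L\geq2 .
\end{equation}

\bigskip

\textbf{Pauli channels.} Let $\NN$ act on a $k$-dimensional system by applying the Weyl operator labelled by $g\in\mathbb Z_k^2$ with probability $q(g)$. Dense coding turns $\NN$ into the classical channel on $\mathbb Z_k^2$ with additive noise $q$, and teleportation turns that channel back into $\NN$. The two channels thus have the same entanglement-assisted error probabilities. By Theorem~\ref{thm:classical}, for $L\geq2$ and all positive $R\neq2\log k-\log|\mathrm{supp}\,q|$,
\begin{equation}
E_L^{\EA}(R,\NN)=\sup_{s\geq0}\Big\{s(2\log k-R)-(1+s)\log\sum_gq(g)^{\frac1{1+s}}\Big\}.
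\end{equation}
This includes the depolarising channel. For this family the loss of a factor two in~\eqref{eq:sandwich} does not occur.

\section{Outlook}\label{sec:outlook}

For classical channels, our results settle the entanglement-assisted reliability function for every list size other than $L=1$. The remaining case is different in nature. Two non-orthogonal fingerprints cannot be told apart with certainty, and the four-letter example of Section~\ref{sec:classical} shows that Theorem~\ref{thm:classical} is false for $L=1$. The exact entanglement-assisted exponent for unique decoding is not determined here.

For general quantum channels at positive rates, we do not know whether $\gamma=2$ can be replaced by $\gamma=1$. The loss arises in~\eqref{eq:mean}: Lemma~\ref{lem:two} requires the overlaps between messages to be summable, whereas the meta-converse only controls the sum of their squares. It would also be interesting to reduce the amount of entanglement in Theorem~\ref{thm:oneshot}, which uses one copy of the input state for each of the $Md$ pairs.

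\appendix

\section{Auxiliary proofs}\label{app:aux}

For completeness we recall the proofs of two known statements used above.

\begin{proof}[Proof of~\eqref{eq:gallager}]
Draw $M$ codewords independently from $P^{\times n}$, and let the decoder list the $\ell$ most likely ones. Given the transmitted word $x^n$ and the output $y^n$, another codeword is at least as likely with probability
\begin{equation}
\pi\leq\sum_{\tilde x^n}P^{\times n}(\tilde x^n)\left(\frac{\WW^{\otimes n}(y^n|\tilde x^n)}{\WW^{\otimes n}(y^n|x^n)}\right)^{\frac1{1+s}} .
\end{equation}
An error requires $\ell$ such codewords. This has probability at most $\min\{1,(M\pi)^\ell\}\leq(M\pi)^s$. Averaging over $x^n$ and $y^n$ and optimising $P$ gives the claim.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:MCquantum}]
Let $(\psi,T)$ be a test for $\NN^{\otimes n}$ with $\EE_\psi(T)\leq\beta I$ and error $\e$. Data processing under the measurement $\{T,I-T\}$ gives
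\begin{equation}
D(\psi_C\otimes\sigma\|\omega^\psi)\geq(1-\beta)\log(1/\e)-\log2
\end{equation}
for every $\sigma$. Taking $\beta=e^{-nR}$ shows that $E^{\MC}(R,\NN)\leq U^\infty(\NN)$ for all $R>0$.

Conversely, fix an input $\psi$ for $\NN^{\otimes k}$ and $\alpha\in(0,1)$. By H\"older's inequality,
\begin{equation}
t\coloneqq\max_\sigma\Tr\big[(\omega^\psi)^\alpha(\psi_C\otimes\sigma)^{1-\alpha}\big]=\big\|\Tr_C[\psi_C^{1-\alpha}(\omega^\psi)^\alpha]\big\|_{1/\alpha},
\end{equation}
which is multiplicative under tensor powers of $\psi$. Consider $m$ copies and $\lambda>0$. The inequality $\min_{0\leq T\leq I}\Tr[(I-T)X+TY]\leq\Tr[X^\alpha Y^{1-\alpha}]$ for $X,Y\geq0$~\cite{Audenaert}, together with the minimax theorem, gives a single $T$ with
\begin{equation}
\Tr\big[(I-T)(\omega^\psi)^{\otimes m}\big]+\lambda\,\big\|\EE_{\psi^{\otimes m}}(T)\big\|\leq\lambda^{1-\alpha}t^m .
\end{equation}
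Choosing $\lambda^{-\alpha}t^m=\beta$ yields $\e^{\MC}(\beta,\NN^{\otimes km})\leq t^{m/\alpha}\beta^{-(1-\alpha)/\alpha}$. Hence
\begin{equation}
E^{\MC}(0^+,\NN)\geq-\frac{\log t}{k\alpha}=\frac1k\min_\sigma D_{1-\alpha}(\psi_C\otimes\sigma\|\omega^\psi),
\end{equation}
where $D_{1-\alpha}$ is the Petz--R\'enyi divergence. As $\alpha\to0$, the minimum increases to $\min_\sigma D(\psi_C\otimes\sigma\|\omega^\psi)$, by monotonicity in the order, lower semicontinuity and compactness. Optimising over $\psi$ and $k$ completes the proof.
\end{proof}

\end{document}
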